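\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\d{{\partial}}
\def\e{\varepsilon}
\def\O{\mathcal O}
\def\eik{\phi_{\rm eik}}
\DeclareMathOperator{\RE}{Re}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{hyp}{Assumption}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Supercritical WKB from one estimate]{Supercritical WKB analysis
with potential from a single energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of R.~Carles' theorem on the
supercritical WKB asymptotics for the nonlinear Schr\"odinger equation
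with subquadratic potential and initial phase. The phase-amplitude
system is smoothed into an ordinary differential equation, which depends
on three parameters: the smoothing scale, the semiclassical constant and
the initial amplitude. One energy estimate bounds the solution together
with its derivatives in these parameters. The exact solution, the Euler
limit and the phase shift are then given by Taylor's formula. The
asymptotics require no moment assumption.
\end{abstract}
\maketitle

\section{Introduction}

We study, for $x\in\R^n$ and $\e\in\,]0,1]$, the Cauchy problem
\begin{align}
 i\e\d_tu^\e+\frac{\e^2}{2}\Delta u^\e&=V(t,x)u^\e+f(|u^\e|^2)u^\e,
 \label{eq:nls}\\
 u^\e_{\mid t=0}&=a_0^\e(x)e^{i\phi_0(x)/\e}.\label{eq:data}
\end{align}
The limit $\e\to0$ is supercritical for geometrical optics: the
nonlinearity modifies the rapid phase, and the $\O(\e)$ part of $a_0^\e$
affects $u^\e$ at leading order. This limit was described by E.~Grenier
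\cite{Grenier} when $V=0$ and $\phi_0$ lies in Sobolev spaces, and by
R.~Carles \cite{Carles} when $V$ and $\phi_0$ are subquadratic. Our
purpose is to give a simpler proof of the main theorem of \cite{Carles}.
We write $H^\infty=\bigcap_sH^s(\R^n)$.

\begin{hyp}[Geometrical]\label{hyp:geom}
The functions $V\in C^\infty(\R\times\R^n)$ and
$\phi_0\in C^\infty(\R^n)$ are real-valued. Their space derivatives of
order at least two are bounded, locally uniformly in time.
\end{hyp}

\begin{lem}\label{lem:eik}
Under Assumption~\ref{hyp:geom}, for some $T>0$, the problem
\begin{equation}\label{eq:eik}
 \d_t\eik+\frac12|\nabla\eik|^2+V=0\quad;\quad
 \phi_{{\rm eik}\mid t=0}=\phi_0
\end{equation}
has exactly one solution in $C^\infty([0,T]\times\R^n)$. Its space
derivatives of order at least two are bounded.
\end{lem}

\begin{hyp}[Analytical]\label{hyp:ana}
The nonlinearity $f\in C^\infty(\R;\R)$ satisfies $f(0)=0$ and $f'>0$.
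The family $(a_0^\e)_{0<\e\le1}\subset H^\infty$ is bounded in
$H^{2n+3}$, and there are $a_0,a_1\in H^\infty$ such that
\begin{equation*}
 \|a_0^\e-a_0-\e a_1\|_{H^s}=o(\e),\quad\forall s\ge0.
\end{equation*}
\end{hyp}

\subsection{Main result}
Let $D=\d_t+\nabla\eik\cdot\nabla$. Following \cite{Grenier,Carles}, we
look for $u^\e=a^\e e^{i(\phi^\e+\eik)/\e}$, with $a^\e$ complex and
$\phi^\e$ real. Substitution shows that \eqref{eq:nls}-\eqref{eq:data}
holds as soon as
\begin{equation}\label{eq:grenier}
\begin{aligned}
 D\phi^\e+\frac12|\nabla\phi^\e|^2+f(|a^\e|^2)&=0,
 &\phi^\e_{\mid t=0}&=0,\\
 Da^\e+\nabla\phi^\e\cdot\nabla a^\e+\frac12a^\e\Delta(\phi^\e+\eik)
 &=i\frac\e2\Delta a^\e,\quad&a^\e_{\mid t=0}&=a_0^\e.
\end{aligned}
\end{equation}
The \emph{limit system} is \eqref{eq:grenier} with $\e=0$ and initial
amplitude $a_0$.

\begin{theo}\label{theo:main}
Under Assumptions~\ref{hyp:geom} and \ref{hyp:ana}, there is
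$T_*\in\,]0,T]$, independent of $\e\in\,]0,1]$, with the following
properties.

\noindent{\rm(i)} The problem \eqref{eq:nls}-\eqref{eq:data} has a unique
solution $u^\e$ in $C([0,T_*];L^2)\cap L^\infty([0,T_*]\times\R^n)$. It
is smooth on $[0,T_*]\times\R^n$, and
$u^\e e^{-i\eik/\e}\in C([0,T_*];H^\infty)$. If $m\in\N$ and
$x^\alpha\d^\beta a_0^\e\in L^2$ for $|\alpha|+|\beta|\le m$, then
$u^\e\in C([0,T_*];H^m)$.

\noindent{\rm(ii)} The limit system has a solution
$(a,\phi)\in C([0,T_*];H^\infty)^2$, and
\begin{equation}\label{eq:small}
 \limsup_{\e\to0}\big\|u^\e(t)-a(t)e^{i(\phi+\eik)(t)/\e}
 \big\|_{L^2\cap L^\infty}=\O(t)\quad\text{as }t\to0.
\end{equation}

\noindent{\rm(iii)} There is a real-valued
$\phi^{(1)}\in C([0,T_*];H^\infty)$, determined by $\eik$, $a_0$ and
$a_1$ through \eqref{eq:lin} below, such that
\begin{equation}\label{eq:large}
 \lim_{\e\to0}\sup_{0\le t\le T_*}\big\|u^\e-ae^{i\phi^{(1)}}
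 e^{i(\phi+\eik)/\e}\big\|_{L^2\cap L^\infty}=0.
\end{equation}
\end{theo}

\begin{rema}[Comparison with the statement in \cite{Carles}]
We drop the hypotheses made there on $xa_0^\e$, $xa_0$ and $xa_1$, and
the uniqueness class contains $C([0,T_*];H^s)$ for every $s>n/2$.

Two conditions which are implicit in \cite{Carles} are written out. The
first is $f(0)=0$, which is needed for $\phi\in L^2$; for a general $f$,
apply the theorem to $f-f(0)$ and replace $\phi$ by $\phi-tf(0)$. The
second is the bound on $a_0^\e$ over the whole range $0<\e\le1$, which is
automatic for small $\e$.

One assertion has to be corrected. The theorem in \cite{Carles} states
that $u^\e$ itself is in $C([0,T_*];H^s)$ for all $s$. This may fail at
$t=0$: the data $\phi_0=|x|^2/2$ and $a_0^\e=\langle x\rangle^{-n/2-2}$
are admissible there, but $u^\e(0)\notin H^2$. Part (i) gives the
assertion for $s=1$ under the hypotheses of \cite{Carles}, and for all
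$s$ when $a_0^\e$ is a Schwartz function. It holds for all $s$ and all
our data once the factor $e^{i\eik/\e}$ is removed.
\end{rema}

\subsection{Earlier proofs and the present approach}
In \cite{Carles}, a Sobolev estimate for \eqref{eq:grenier} is coupled to
a weighted estimate, and the existence and continuation theory of
quasilinear systems is invoked. A further estimate compares the solution
with that of the limit system. The corrector is then found by compactness
and uniqueness for the linearized system. The weights are not needed when
the nonlinearity is exactly cubic \cite{CarlesSurvey,AC-GP}, but the
solution and the errors are still estimated separately. Other methods,
for $V=0$, first solve the limit system and then prove a stability result
around its solution \cite{AC,CR}. The monograph \cite{Book} gives a
general account of the subject.

Here all these steps are replaced by one. Applying $e^{\delta\Delta}$ to
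the terms of \eqref{eq:grenier} other than $D\phi^\e$ and $Da^\e$ gives
an ordinary differential equation along the rays. Its solution is
automatically smooth with respect to $\delta$, $\e$ and the initial
amplitude. If a derivative in these parameters is counted as four space
derivatives, it fits into the usual energy estimate, uniformly in
$\delta$. The bound on first derivatives lets us set $\delta=0$. The
bound on second derivatives is the WKB expansion. There is thus no
estimate on differences of solutions of \eqref{eq:grenier}, no
compactness argument, and no separate Cauchy problem for the limit or the
corrector. We use only the Picard theorem with parameters, the Sobolev
embedding, the Leibniz rule and Gronwall's lemma.

Several ingredients are borrowed. The phase-amplitude system and its
symmetrizer are due to Grenier, and the subtraction of $\eik$ to Carles.
Mollified equations and Lemma~\ref{lem:comm} go back to Friedrichs
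\cite{Friedrichs}; see also \cite[Chap.~16]{Taylor}. Our uniqueness
argument is of the type used in \cite{DL}. Differentiating an equation
with respect to a parameter is a classical device. The closest use of it
that we know is in Ifrim and Tataru \cite{IT}, where a continuous family
of regularizations allows linearized bounds to replace difference
estimates. Finally, weights disappear because the symmetrizer is
differentiated along the rays, as is customary in fluid mechanics; we
claim no priority for that point. Our contribution is the reduction of
the theorem to Proposition~\ref{prop:main}.

Section~\ref{sec:rays} contains the proof of Lemma~\ref{lem:eik} and a
commutator bound. The energy estimate is established in
Section~\ref{sec:param}, and Section~\ref{sec:limit} deduces existence
and the asymptotics. Section~\ref{sec:unique} completes part (i) of the
theorem.

\section{Eikonal equation and transport along the rays}\label{sec:rays}

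\begin{proof}[Proof of Lemma~\ref{lem:eik}]
Since $\nabla V$ is Lipschitz in $x$, the rays
\begin{equation*}
 \ddot X_t=-\nabla V(t,X_t)\quad;\quad X_0(y)=y,\quad
 \dot X_0(y)=\nabla\phi_0(y)
\end{equation*}
exist for $0\le t\le1$ and are smooth. For $|\alpha|\ge1$, the function
$Y=\d_y^\alpha X$ has bounded initial data and solves
$\ddot Y=-\nabla^2V(t,X)Y+r$. Here $r$ involves only derivatives of $V$
of order at least three and $y$-derivatives of $X$ of order between $1$
and $|\alpha|-1$. By induction and Gronwall's lemma, $\d_y^\alpha X$ and
$\d_y^\alpha\dot X$ are bounded. In particular
$|\nabla_yX_t-{\rm Id}|\le1/2$ on some interval $[0,T]$. By the
contraction principle, $X_t$ is then a diffeomorphism of $\R^n$. Its
inverse is smooth in $(t,x)$, with bounded $x$-derivatives of order at
least one. Define $\eik$ by
\begin{equation}\label{eq:action}
 \eik(t,X_t(y))=\phi_0(y)+\int_0^t
 \Big(\frac12|\dot X_\tau(y)|^2-V(\tau,X_\tau(y))\Big)d\tau.
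\end{equation}
The $y_j$-derivative of the right side is $\dot X_t\cdot\d_{y_j}X_t$,
because the two agree at $t=0$ and have the same time derivative. Hence
$\nabla\eik(t,X_t)=\dot X_t$. This gives the stated bounds, and
\eqref{eq:eik} follows by differentiating \eqref{eq:action} in $t$.
Conversely, the integral curves of the gradient of any smooth solution
solve the ray equation, so that solution satisfies \eqref{eq:action}.
\end{proof}

As $X_t$ is the flow of $\nabla\eik$, the chain rule and Liouville's
formula give
\begin{align}
 h(t,X_t(y))&=h(0,y)+\int_0^t(Dh)(\tau,X_\tau(y))\,d\tau,
 \label{eq:duhamel}\\
 \frac d{dt}\int_{\R^n}h\,dx&=\int_{\R^n}(Dh+h\Delta\eik)\,dx,
 \label{eq:liouville}
\end{align}
the latter whenever $h,Dh\in L^1_{t,x}$. From now on, Sobolev indices are
integers, $\|h\|_s^2=\sum_{|\alpha|\le s}\|\d^\alpha h\|_{L^2}^2$, and
$(\cdot,\cdot)$ is the real $L^2$ scalar product. Composition with
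$X_t^{\pm1}$ and multiplication by $\Delta\eik(t)$ are uniformly bounded
on $H^s$. They are strongly continuous in $t$, by density of
$C_0^\infty$, so they act boundedly on $C([0,T];H^s)$. Thus
\eqref{eq:duhamel} inverts $D$ in this space without loss of derivatives,
although $\nabla\eik$ may be unbounded.

For $\delta>0$, let $J=e^{\delta\Delta}$. It is self-adjoint, and has
norm at most one on $L^2$ and on $L^\infty$.

\begin{lem}\label{lem:comm}
If $\mu$ is smooth, scalar or matrix-valued, with $\nabla\mu$ bounded,
then $\|[J,\mu\d_j]w\|_0\le C\|\nabla\mu\|_{L^\infty}\|w\|_0$, with $C$
independent of $\delta$.
\end{lem}
\begin{proof}
If $G_\delta$ is the heat kernel, an integration by parts gives
\begin{equation*}
 [J,\mu\d_j]w(x)=\int(\d_jG_\delta)(x-y)\big(\mu(y)-\mu(x)\big)w(y)\,dy
 -J\big((\d_j\mu)w\big)(x).
\end{equation*}
Apply Young's inequality, noting that $\int|z||\nabla G_\delta(z)|dz$
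does not depend on $\delta$.
\end{proof}

\section{A parametric point of view}\label{sec:param}

To a parameter $p=(\delta,\sigma,g)\in\,]0,\infty[\,\times\R\times
H^\infty$, we associate the system
\begin{equation}\label{eq:reg}
\begin{aligned}
 D\phi&=-J\Big(\frac12|\nabla\phi|^2+f(|a|^2)\Big),
 &\phi_{\mid t=0}&=0,\\
 Da&=-J\Big(\nabla\phi\cdot\nabla a+\frac12a\Delta(\phi+\eik)
 -i\frac\sigma2\Delta a\Big),\quad&a_{\mid t=0}&=g,
\end{aligned}
\end{equation}
and we write $U_p=(a,\phi,\nabla\phi)$. Set $k_0=2n+3$ and
$\|p\|_k=|\delta|+|\sigma|+\|g\|_k$. For $R>0$, consider the convex set
\begin{equation*}
 P_R=\big\{(\delta,\sigma,g)\ ;\ 0<\delta\le1,\ 0\le\sigma\le1,\
 g\in H^\infty,\ \|g\|_{k_0}\le R\big\}.
\end{equation*}
We denote by $\nn{\cdot}_s$ the norm of $C([0,T_*];H^s)$.

\begin{prop}\label{prop:main}
For every $R>0$ there is $T_*\in\,]0,T]$ such that \eqref{eq:reg} has a
unique solution $U_p\in C([0,T_*];H^\infty)$ for all $p\in P_R$. For
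$q\in\R^2\times H^\infty$ and $s\ge k_0$, the map
$\lambda\mapsto U_{p+\lambda q}\in C([0,T_*];H^s)$ is smooth near $0$,
and
\begin{equation}\label{eq:main}
 \nn{\d_\lambda^\ell U_{p+\lambda q\mid\lambda=0}}_s
 \le C\,\|q\|_{s+8}^\ell,\qquad\ell=0,1,2.
\end{equation}
The constant $C$ depends on $p$ only through $R$ and an upper bound for
$\|g\|_{s+8}$.
\end{prop}

\begin{proof}
\emph{Step 1: an ordinary differential equation.}
Since $f(0)=0$ and $H^{k_0}\subset W^{2,\infty}$, the two expressions to
which $J$ is applied in \eqref{eq:reg} define smooth maps of
$(\sigma,a,\phi)$, from $\R\times C([0,\tau];H^{k_0})^2$ to
$C([0,\tau];L^2)$, Lipschitz on bounded sets. Also, $J$ is a smooth
function of $\delta>0$ with values in $\mathcal L(L^2,H^s)$, for each
$s$. So the Picard theorem with parameters applies to \eqref{eq:reg},
written in the form \eqref{eq:duhamel}. There is a unique maximal
solution in $H^{k_0}$, which extends within $[0,T]$ as long as it stays
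bounded. On each compact subinterval of its life span, $U_{p+\lambda q}$
exists for small $\lambda$ and is smooth in $\lambda$. Because $J$ is
smoothing, \eqref{eq:duhamel} shows that this is true with values in
every $H^s$. It remains to find bounds independent of $\delta$.

\smallbreak\noindent\emph{Step 2: symmetric form.}
Put $v=\nabla\phi$ and $U=(a,\phi,v)\in\C\times\R\times\R^n
\simeq\R^{n+3}$. Adding to \eqref{eq:reg} the gradient of its first
equation, we get
\begin{equation}\label{eq:sym}
 DU=J(\Lambda U-F)-MU,\qquad\Lambda=\sigma L-\sum_{j=1}^nA_j(U)\d_j.
\end{equation}
Here $F=\big(\frac12a\Delta\eik,\frac12|v|^2+f(|a|^2),0\big)$,
$MU=(0,0,\nabla^2\eik\,v)$, and for $W=(h,\psi,w)$,
\begin{align*}
 LW&=\Big(\frac i2\Delta h,\,0,\,0\Big),\\
 \sum_j\xi_jA_j(U)W&=\Big((v\cdot\xi)h+\frac12(\xi\cdot w)a,\ 0,\
 (v\cdot\xi)w+2f'(|a|^2)\RE(\overline ah)\xi\Big).
\end{align*}
Define the positive matrix $S$ by $SW=\big(h,\psi,w/(4f'(|a|^2))\big)$.
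The matrices $B_j=SA_j$ are symmetric, and $SJL=JL$ is skew-symmetric.

\smallbreak\noindent\emph{Step 3: commuting the derivatives.}
Fix $k\ge k_0$ and $q=(\delta_1,\sigma_1,g_1)$ with $\|q\|_k\le1$. Give
the operator $Z=\d_x^\alpha\d_\lambda^\ell$ the weight
$|Z|=|\alpha|+4\ell$. With $U=U_{p+\lambda q}$, and evaluating at
$\lambda=0$ after differentiation, set
\begin{equation*}
 E_k(t)=\sum_{|Z|\le k}(SZU,ZU).
\end{equation*}
We denote by $K$ any nondecreasing function of $E_{k-1}(t)$ which is
independent of $p\in P_R$ and $q$. As $S$ is the identity on the first
component and $H^n\subset L^\infty$, the energy $E_n$ controls
$\|a\|_{L^\infty}$, hence $S$ and $S^{-1}$. The condition $k\ge2n+3$
means that $\frac{k+1}2+n\le k-1$. Therefore
\begin{equation}\label{eq:sob}
 \|ZU\|_0\le KE_k^{1/2}\ \text{ if }|Z|\le k,\qquad
 \|ZU\|_{L^\infty}\le K\ \text{ if }|Z|\le\frac{k+1}2.
\end{equation}

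Let $|Z|\le k$. Since $\d_\lambda J=\delta_1\Delta J$, we have
\begin{equation*}
 ZJ=J\d_x^\alpha(\d_\lambda+\delta_1\Delta)^\ell=J(Z+\widetilde Z),
\end{equation*}
where $\widetilde Z$ is a combination of derivatives of weight at most
$k-2$. Applying $Z$ to \eqref{eq:sym} gives
$DZU=J\Lambda ZU+r_Z$, with
\begin{equation*}
 r_Z=[D,Z]U-Z(MU)+J\big([Z,\Lambda]U-ZF+\widetilde Z(\Lambda U-F)\big).
\end{equation*}
By the Leibniz and chain rules, each component of $r_Z$ is a finite sum
of terms of the following form, possibly preceded by $J$:
\begin{equation}\label{eq:term}
 c(t,x)\,\Gamma(U)\,Z_1U\cdots Z_NU,\qquad N\ge1,\quad|Z_i|\le k,\quad
 \sum_i|Z_i|\le k+1.
\end{equation}
Here $c$ is uniformly bounded, $\Gamma$ is smooth, and $Z_iU$ stands for
one of its components. Indeed:
\begin{itemize}
\item $[D,Z]U$ and $Z(MU)$ are linear of weight at most $k$. Their
coefficients are derivatives of $\eik$ of order at least two.
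\item $ZF$ and $\widetilde Z(\Lambda U-F)$ have total weight at most $k$,
since $\Lambda$ has order two. We have $N\ge1$ because $F$ vanishes at
$U=0$.
\item $[Z,\sigma L]U=\ell\sigma_1L\d_x^\alpha\d_\lambda^{\ell-1}U$ has
weight at most $k-2$.
\item In $[Z,A_j(U)\d_j]U$, the total weight is at most $k+1$, and it is
shared by at least two factors of positive weight.
\end{itemize}
At most one factor in \eqref{eq:term} has weight larger than $(k+1)/2$.
Estimate a factor of largest weight in $L^2$ and the others in
$L^\infty$. By \eqref{eq:sob},
\begin{equation}\label{eq:rem}
 \|r_Z\|_0\le KE_k^{1/2}.
\end{equation}

\smallbreak\noindent\emph{Step 4: the energy estimate.}
Let $W=ZU$. From \eqref{eq:liouville},
\begin{equation*}
 \frac d{dt}(SW,W)=\big((DS+S\Delta\eik)W,W\big)
 +2(SJ\Lambda W,W)+2(Sr_Z,W).
\end{equation*}
By \eqref{eq:reg} and \eqref{eq:sob}, $\|Da\|_{L^\infty}\le K$, so
$\|DS\|_{L^\infty}\le K$. The operator $L$ does not contribute to the
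second term. For the rest of that term, we have
\begin{align*}
 (SJA_j\d_jW,W)&=(B_j\d_jJW,W)+(S[J,A_j\d_j]W,W),\\
 2(B_j\d_jJW,W)&=-\big(JW,(\d_jB_j)W\big)-\big(W,[J,B_j\d_j]W\big).
\end{align*}
The second identity is an integration by parts, using the symmetry of
$B_j$ and $J$. Lemma~\ref{lem:comm} and \eqref{eq:sob} now give
$|(SJ\Lambda W,W)|\le K\|W\|_0^2$. Using \eqref{eq:rem} and summing over
$Z$, we obtain
\begin{equation}\label{eq:energy}
 \frac d{dt}E_k\le K_k(E_{k-1})\,E_k,\qquad E_k(0)\le\|g\|_k^2+1,
\end{equation}
with $K_k$ nondecreasing.

Take first $k=k_0$. Choose $T_*\in\,]0,T]$ with
$T_*K_{k_0}(2R^2+2)<\log2$. Since $E_{k_0-1}\le E_{k_0}$, a continuity
argument gives $E_{k_0}\le2R^2+2$ on the part of $[0,T_*]$ where the
solution exists. By Step 1, it exists on all of $[0,T_*]$. For $k>k_0$,
\eqref{eq:energy} is linear in $E_k$, so by induction every $E_k$ is
bounded on the same interval, in terms of $R$ and $\|g\|_k$. Taking
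$k=s+8$ proves \eqref{eq:main} when $\|q\|_{s+8}\le1$. The general case
follows by homogeneity in $q$.
\end{proof}

\section{The asymptotics by Taylor's formula}\label{sec:limit}

Choose $R$ larger than the $H^{k_0}$ norms of $a_0$, $a_0+a_1$ and all
the $a_0^\e$. Let $T_*$ be given by Proposition~\ref{prop:main}, and let
$s\ge k_0$.

\subsection{First derivatives: existence}
Integrate \eqref{eq:main} with $\ell=1$ along a segment. For
$p,p'\in P_R$ with amplitudes in a bounded subset of $H^{s+8}$, we find
\begin{equation}\label{eq:lip}
 \nn{U_p-U_{p'}}_s\le C\|p-p'\|_{s+8}.
\end{equation}
Hence $U_{(\delta,\sigma,g)}$ converges in $C([0,T_*];H^\infty)$ as
$\delta\to0$. Call the limit $U_{(0,\sigma,g)}$; then \eqref{eq:lip}
extends to $\delta=0$. Passing to the limit in the integral form of
\eqref{eq:reg}, we see that $U_{(0,\sigma,g)}$ solves \eqref{eq:reg} with
$J={\rm Id}$. In particular,
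\begin{equation*}
 (a^\e,\phi^\e,\nabla\phi^\e):=U_{(0,\e,a_0^\e)}\quad\text{and}\quad
 (a,\phi,\nabla\phi):=U_{(0,0,a_0)}
\end{equation*}
solve \eqref{eq:grenier} and the limit system. The equations express time
derivatives in terms of space derivatives, so these functions are smooth
in $(t,x)$. Thus $u^\e=a^\e e^{i(\phi^\e+\eik)/\e}$ is a smooth solution
of \eqref{eq:nls}-\eqref{eq:data}, and
$a^\e e^{i\phi^\e/\e}\in C([0,T_*];H^\infty)$.

\subsection{Second derivatives: the phase shift}
For $0\le\delta\le1$, let
\begin{equation*}
 Q_\delta(\e)=\frac1\e\big(U_{(\delta,\e,a_0+\e a_1)}
 -U_{(\delta,0,a_0)}\big).
\end{equation*}
For $\delta>0$, use Taylor's formula and \eqref{eq:main} with $\ell=2$
and $q=(0,1,a_1)$. They show that $Q_\delta(\e)$ is within $C\e$ of its
limit at $\e=0$, with $C$ independent of $\delta$. So
\begin{equation*}
 \nn{Q_\delta(\e)-Q_\delta(\e')}_s\le C(\e+\e'),
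\end{equation*}
and this persists for $\delta=0$. Consequently, $Q_0(\e)$ has a limit
$(a^{(1)},\phi^{(1)},\nabla\phi^{(1)})$ in $C([0,T_*];H^\infty)$, reached
at the rate $\O(\e)$, and $\phi^{(1)}$ is real-valued. By \eqref{eq:lip},
as $\e\to0$,
\begin{multline}\label{eq:exp}
 \nn{a^\e-a-\e a^{(1)}}_s+\nn{\phi^\e-\phi-\e\phi^{(1)}}_s\\
 \le C\big(\e^2+\|a_0^\e-a_0-\e a_1\|_{s+8}\big)=o(\e).
\end{multline}
Inserting this expansion in the integral form of \eqref{eq:grenier}
identifies the corrector as a solution of
\begin{equation}\label{eq:lin}
\begin{aligned}
 &(D+\nabla\phi\cdot\nabla)\phi^{(1)}
 +2f'(|a|^2)\RE\big(\overline aa^{(1)}\big)=0,\\
 &(D+\nabla\phi\cdot\nabla)a^{(1)}+\nabla\phi^{(1)}\cdot\nabla a
 +\frac12a^{(1)}\Delta(\phi+\eik)+\frac12a\Delta\phi^{(1)}
 =\frac i2\Delta a,\\
 &\phi^{(1)}_{\mid t=0}=0\quad;\quad a^{(1)}_{\mid t=0}=a_1.
\end{aligned}
\end{equation}
Now \eqref{eq:large} follows from \eqref{eq:exp}, the Sobolev embedding
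and the pointwise bound
\begin{equation*}
 \big|u^\e-ae^{i\phi^{(1)}}e^{i(\phi+\eik)/\e}\big|
 \le|a^\e-a|+|a|\,\Big|\frac{\phi^\e-\phi}\e-\phi^{(1)}\Big|.
\end{equation*}
By \eqref{eq:large}, the left side of \eqref{eq:small} equals
$\|a(t)(e^{i\phi^{(1)}(t)}-1)\|_{L^2\cap L^\infty}$. Since $D\phi^{(1)}$
is bounded by \eqref{eq:lin}, formula \eqref{eq:duhamel} gives
$|\phi^{(1)}|\le Ct$. This proves \eqref{eq:small}.

\begin{rema}
The limit system and \eqref{eq:lin} characterize the profiles in
$C([0,T_*];H^\infty)$, although the above argument does not use this. For
either system, the difference $W$ of two solutions (with the gradient of
the phase included) satisfies $DW=\Lambda W+r$, with $\sigma=0$ and
$\|r\|_0\le C\|W\|_0$. Step 4 with $J={\rm Id}$ then gives $W=0$.
\end{rema}

\section{Uniqueness and regularity of the wave function}
\label{sec:unique}

The two remaining assertions of Theorem~\ref{theo:main} concern a fixed
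$\e$, on which the constants may now depend. If $u$ solves
\eqref{eq:nls}, then $z=ue^{-i\eik/\e}$ solves
\begin{equation}\label{eq:z}
 Dz=i\frac\e2\Delta z-\Big(\frac12\Delta\eik+\frac i\e f(|z|^2)\Big)z.
\end{equation}

\subsection{Uniqueness}
Let $w$ be the difference of two bounded distributional solutions of
\eqref{eq:z} in $C([0,T_*];L^2)$, with the same initial datum. Then
$Dw=i\frac\e2\Delta w+r$ with $|r|\le C|w|$, and so
\begin{equation*}
 DJw=i\frac\e2\Delta Jw+Jr-[J,\nabla\eik\cdot\nabla]w.
\end{equation*}
From \eqref{eq:liouville} and Lemma~\ref{lem:comm}, we get
$\|Jw(t)\|_0^2\le C\int_0^t\|w(\tau)\|_0^2d\tau$, uniformly in $\delta$.
Letting $\delta\to0$ and applying Gronwall's lemma yields $w=0$.

\subsection{Sobolev regularity}
Suppose that $x^\alpha\d^\beta a_0^\e\in L^2$ for
$|\alpha|+|\beta|\le m$. We know that $z\in C([0,T_*];H^\infty)$, so the
coefficient of $z$ in \eqref{eq:z} is bounded with all its space
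derivatives. For $0\le\eta\le1$, put
\begin{equation*}
 \theta=\frac{\langle x\rangle}{1+\eta\langle x\rangle},\qquad
 Y_\eta(t)=\sum_{|\beta|\le m}
 \big\|\theta^{m-|\beta|}\d^\beta z(t)\big\|_0^2.
\end{equation*}
Uniformly in $\eta$, we have $\theta\ge1/2$, $|\nabla\theta|\le1$ and
$|D\theta|\le C\theta$. For $\eta>0$ the weight is bounded, and we can
differentiate $Y_\eta$ using \eqref{eq:liouville} and \eqref{eq:z}. The
Laplacian contributes nothing when $|\beta|=m$. When $|\beta|<m$, after
an integration by parts, it contributes at most
\begin{equation*}
 C\big\|\theta^{m-|\beta|}\d^\beta z\big\|_0
 \big\|\theta^{m-|\beta|-1}\nabla\d^\beta z\big\|_0\le CY_\eta.
\end{equation*}
The other terms involve derivatives of $z$ of order at most $|\beta|$,
and are also $\O(Y_\eta)$. Hence $|Y_\eta'|\le CY_\eta$, and the $Y_\eta$
are uniformly bounded and uniformly Lipschitz. By monotone convergence,
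$Y_0$ is finite and continuous. The vector
$(\langle x\rangle^{m-|\beta|}\d^\beta z)_{|\beta|\le m}$ is therefore
weakly continuous in $L^2$ with continuous norm, hence strongly
continuous. Since
$|\d^\gamma e^{i\eik/\e}|\le C\langle x\rangle^{|\gamma|}$, the Leibniz
rule gives $u^\e\in C([0,T_*];H^m)$. Theorem~\ref{theo:main} is proved.

\end{document}
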